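\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Finite-point comparison for\\ nonnegative curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of an inequality on the distances between finitely many points that holds in all complete Riemannian manifolds with nonnegative curvature operator, in every dimension, but fails in a sphere with positive sectional curvature.
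\end{abstract}

\section{Introduction}

Toponogov's theorem turns nonnegative sectional curvature into inequalities on the distances between finitely many points.
These inequalities do not involve the dimension, and they pass to subsets and to arbitrary limits.
Does a stronger assumption on the curvature tensor give more inequalities of this kind?
For nonnegative curvature operator, this problem is raised by Nina Lebedeva and Anton Petrunin at the end of \cite{LP5}, following Mikhael Gromov \cite[1.19$_+$(e)]{gromov}.

There are two reasons to expect a negative answer.
First, nothing new happens for five points.
In \cite{LP5}, every five-point subset of a nonnegatively curved space is embedded in a product of flat manifolds, convex surfaces, and convex hypersurfaces, and such products have nonnegative curvature operator.
Second, the sign of the curvature operator is lost under collapse.
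John Lott pointed out that, for this reason, the condition has no synthetic version stable under Gromov--Hausdorff limits \cite[Remark~1]{lott}.
Moreover, Vladimir Zolotov showed that finite subsets of all biquotients can be approximated in \emph{flat} manifolds \cite{zolotov}.

Nevertheless, the answer is affirmative.
We write $|x-y|_M$, or $|x-y|$, for the distance in a space $M$.

\begin{theorem}\label{thm:main}
There are an integer $n$ and real numbers $a_{jk}$ such that the inequality
\[\sum_{j,k=1}^n a_{jk}\cdot|x_j-x_k|_M^2\ge 0\]
holds for any points $x_1,\dots,x_n$ in any complete Riemannian manifold $M$ with nonnegative curvature operator, but fails for some points in the $27$-dimensional sphere with a metric of positive sectional curvature.

Moreover, the inequality holds in every complete Riemannian manifold with nonnegative complex sectional curvature.
\end{theorem}

The last condition means that $\lan \mathcal R(v\wedge w),v\wedge w\ran\ge0$ for all complexified tangent vectors $v,w$; here $\mathcal R$ is the curvature operator and the product is Hermitian.
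It follows from $\mathcal R\ge0$ and implies nonnegative sectional curvature.
No bound on the dimension or volume of $M$ is assumed.
The proof goes by contradiction, and it gives no value for $n$.

Let us mention the closest earlier results.
The 4(1)-tree comparison of Lebedeva, Petrunin, and Zolotov \cite{LPZ} holds in flat manifolds and does not follow from Toponogov's theorem.
However, it implies the Ma--Trudinger--Wang condition, so it fails on some convex surfaces \cite{kim}, and these have nonnegative curvature operator.
For noncollapsing sequences of fixed dimension, the curvature tensors converge weakly \cite{LP-tensor}; this is not available in our setting.

The required points will be found in the cone over the Cayley plane.
Suppose that this cone is approximated by subsets of nonnegatively curved manifolds.
Using a special feature of octonions, we show that a projective line $\CP^1$ in the Cayley plane lifts to these manifolds with almost no extra energy.
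On the other hand, the complexified second variation formula of Mario Micallef and John Douglas Moore \cite{MM} rules out such lifts if the complex sectional curvature is nonnegative.
The choice of the example is suggested by the result of Renato Bettiol and Ricardo Mendes that the Cayley plane does not have strongly positive curvature \cite{BM}; see also the work of Vitali Kapovitch \cite{kapovitch} for obstructions to collapse in a fixed dimension.

\section{The cone}\label{sec:cone}

Let $P$ be the Cayley plane with sectional curvature between $1$ and $4$; its injectivity radius is $\pi/2$.
It contains totally geodesic copies of $\RP^2$ (of curvature~$1$) and of $\CP^2$.
We will use the following standard facts \cite[Chapter 3]{besse}.
\begin{itemize}
\item Every projective line $L\subset P$ is a totally geodesic $8$-sphere of radius $\frac12$, and its rotations extend to isometries of $P$.
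There is an isometric involution of $P$ that fixes $L$ and acts as $-\id$ on its normal spaces.
\item The stabilizer of a point $p\in L$ is $\Spin(9)$, and the stabilizer of the pair $(p,L)$ is $\Spin(8)$.
\item Call two vectors in $T_yP$ a \emph{real pair} if both are tangent to one copy of $\RP^2$.
A vector tangent to $L$ and a vector normal to $L$ form a real pair.
So do any two linearly dependent vectors.
\end{itemize}

Let $X$ be the Euclidean cone over $P$.
It is a nonnegatively curved Alexandrov space, smooth away from the tip.
We identify $P$ with the set of points at distance $1$ from the tip, and denote by $\nu$ its outward unit normal.

For $x\in X$, set
\[\rho_x(y)=\tfrac12\cdot|x-y|_X^2,\qquad A_x=\id-\Hess\rho_x.\]
We take derivatives of $\rho_x$ only at points $y\in P$ with $|x-y|\le\frac12$.
At such points $\rho_x$ is smooth and $0\le A_x\le C\cdot|x-y|^2$.
Also, every geodesic of $X$ of length $\frac65$ with midpoint in $P$ is minimizing.
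The cone over $\RP^2$ is flat and totally geodesic; therefore
\begin{equation}\label{eq:flat}
A_xv=0\quad\text{if $x=\exp^X_y w$ and $(v,w)$ is a real pair at $y$.}
\end{equation}

An \emph{approximation} of $X$ is a sequence of complete Riemannian manifolds $M_m$ with nonnegative sectional curvature, together with maps $x\mapsto\bar x$ from the closed $2$-ball around the tip of $X$ to $M_m$ such that
\[|\bar x-\bar y|_{M_m}=|x-y|_X+o(1).\]
Here and further, $o(1)$ tends to zero as $m\to\infty$ uniformly in the points involved, and the index $m$ is usually omitted.
We can assume that each map $x\mapsto\bar x$ is Borel and has finite image.
The image need not be nearly dense in $M_m$.
For $p\in M_m$, we write $p\to y$ if $|p-\bar y|\to0$; this also defines convergence of maps.

Fix $S=\CP^1\subset\CP^2\subset P$; it is a round $2$-sphere of radius $\frac12$.
Choose two opposite poles in $S$, and denote by $S_\delta$ the annulus obtained by removing their open $\delta$-neighborhoods.
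The energy of a map $u$ is $E(u)=\frac12\int|du|^2$.
A \emph{lift} of $S$ is a sequence of smooth maps $u\colon S_{\delta_m}\to M_m$ such that
\[\delta_m\to0,\qquad \sup_z|u(z)-\bar z|\to0,\qquad E(u)\le\area S+o(1).\]

The following three propositions are proved in Sections \ref{sec:smoothing}, \ref{sec:lift}, and \ref{sec:variation}.

\begin{proposition}\label{prop:smoothing}
Every finite subset of $X$ can be mapped, with an arbitrarily small change of distances, to a $27$-sphere with a metric of positive sectional curvature.
\end{proposition}

\begin{proposition}\label{prop:lift}
The sphere $S$ has a lift in any approximation of $X$.
\end{proposition}

\begin{proposition}\label{prop:nolift}
The sphere $S$ has no lift in an approximation of $X$ by manifolds with nonnegative complex sectional curvature.
\end{proposition}

\begin{proof}[Proof of \ref{thm:main} modulo the propositions]
Consider the matrices of squared distances of $n$-point arrays in complete manifolds with nonnegative complex sectional curvature, and let $\mathcal K_n$ be the closure of this set.
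The curvature condition is preserved by products and rescalings, so $\mathcal K_n$ is a closed convex cone (compare \cite{ANN,LP5}).

By \ref{prop:lift} and \ref{prop:nolift}, for some $n$ there is an $n$-point array in $X$ whose matrix is not in $\mathcal K_n$.
Choose a linear function that is nonnegative on $\mathcal K_n$ and negative on this matrix.
By \ref{prop:smoothing}, it is negative for an array in a positively curved sphere.
\end{proof}

\section{Smoothing}\label{sec:smoothing}

We will place $X$ on the boundary of a smooth space with many convex sets.
The latter is the octonionic version of the Bures metric; for this metric on Jordan algebras, see \cite{CJS}.

\begin{proof}[Proof of \ref{prop:smoothing}]
Consider the $27$-dimensional Jordan algebra of Hermitian $3\times3$ octonionic matrices with the scalar product $\lan a,b\ran=\tr(a\circ b)$; see \cite{FK}.
The plane $P$ is the set of idempotents of trace $1$, equipped with half of the induced metric tensor.
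The tangent space at $e\in P$ is the $\frac12$-eigenspace of multiplication by $e$, and $\lan e,e'\ran=\cos^2|e-e'|_P$.

For a point $x=(\ell,e)\in X$, set $s(x)=\ell^2\cdot e$.
If $a'$ denotes the component of $a$ tangent to $P$ at $e$, then $\lan a^2,e\ran=\lan a,e\ran^2+\frac12|a'|^2$.
Hence, on $X$,
\begin{equation}\label{eq:jordan}
|\nabla\lan a,s\ran|^2=4\ell^2\lan a,e\ran^2+2\ell^2|a'|^2=4\lan a^2,s\ran.
\end{equation}

Let $\Omega$ be the open cone of matrices with positive eigenvalues.
Define a Riemannian metric on $\Omega$ by declaring that a covector $a$ at $s$ has squared norm $4\lan a^2,s\ran$.
By \eqref{eq:jordan} and the spectral theorem, the map
\[(x_1,x_2,x_3)\mapsto s(x_1)+s(x_2)+s(x_3)\]
is a Riemannian submersion from an open subset of the smooth part of $X^3$ onto $\Omega$.
Therefore $\Omega$ has nonnegative sectional curvature.

Consider the map $s_\eps=s+\eps\cdot1\colon X\to\Omega$.
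By \eqref{eq:jordan}, it does not increase lengths.
Further, for any $e\in P$, the functions $\sqrt{\lan s,e\ran}$ and $\sqrt{\lan s,1-e\ran}$ on $\Omega$ have orthonormal gradients, so they define a short map $\Omega\to\RR^2$.
As $\eps\to0$, the images of $s_\eps(\ell,e)$ and $s_\eps(\ell',e')$ converge to $(\ell,0)$ and $(\ell'\cos\theta,\ell'\sin\theta)$, where $\theta=|e-e'|_P$.
It follows that
\[|s_\eps(x)-s_\eps(x')|_\Omega\to|x-x'|_X.\]

The equations of the geodesic flow on $\Omega$ are $\dot s=4s\circ a$ and $\dot a=-2a^2$.
Hence the proper function $f(s)=\tr s-\log\det s$ satisfies
\[\dot f=4\lan s,a\ran-4\tr a,\qquad \ddot f=8\lan s,a^2\ran+8\tr a^2;\]
that is, $\Hess f>0$.
Choose a smooth convex function $\chi$ that vanishes exactly on $(-\infty,0]$.
For large $R$ and small $\eta\ge0$, the equation
\[\chi(f(s)-R)+\eta\cdot f(s)+t^2=1\]
defines a closed connected hypersurface $\Sigma_\eta\subset\Omega\times\RR$.
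If $\eta>0$, then it is a regular level of a proper function with positive Hessian.
So it is a sphere, and by the Gauss formula its sectional curvature is positive.

Let $F\subset X$ be finite.
Choose a small $\eps$, and then a large $R$, so that the map $x\mapsto(s_\eps(x),1)$ sends $F$ and the shortest paths between its points to $\Sigma_0$.
Since the projection $\Sigma_0\to\Omega$ is short, this map almost preserves the distances in $F$.
Finally, $\Sigma_\eta\to\Sigma_0$ smoothly as $\eta\to0$.
\end{proof}

\section{Distance functions}

From now on we fix an approximation of $X$ and write $M=M_m$.
In this section we transfer first-order calculus from $X$ to $M$.

By Toponogov's theorem, the function $p\mapsto\frac12|\bar x-p|^2$ has second derivative at most $1$ along unit-speed geodesics, in the weak sense.
Smooth it on the ball $B(\bar x,30)$ by the Greene--Wu convolution \cite{GW}, and multiply by $1-o(1)$.
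Then compose the result with a fixed smooth concave nondecreasing function $\beta$ that is the identity on $(-\infty,50]$ and is constant on $[100,\infty)$.
We get a smooth function $\hat\rho_x$ on $M$ that equals its maximum outside $B(\bar x,20)$ and satisfies
\begin{gather*}
\hat\rho_x(p)=\beta(\tfrac12|\bar x-p|^2)+o(1),\qquad |\nabla\hat\rho_x(p)|\le|\bar x-p|+o(1),\\
\hat A_x:=\id-\Hess\hat\rho_x\ge0.
\end{gather*}
In particular, $\hat\rho_x$ and $\nabla\hat\rho_x$ are uniformly bounded.
We have no upper bound for $\hat A_x$.

\begin{claim}\label{clm:grad}
Suppose $p\to y\in P$, $x_m\to x$, and $x_m'\to x'$, where $x$ and $x'$ lie within distance $\frac12$ of $y$. Then
\[\lan\nabla\hat\rho_{x_m},\nabla\hat\rho_{x'_m}\ran(p)\to\lan\nabla\rho_x,\nabla\rho_{x'}\ran(y).\]
\end{claim}

\begin{proof}
We can assume $x'\ne y$.
Let $v$ be the direction of $\nabla\rho_{x'}(y)$.
Fix a small $s>0$, set $z_\pm=\exp_y(\pm sv)$, and let $v_\pm$ be the directions of shortest paths from $p$ to $\bar z_\pm$.
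By Toponogov's theorem, $v_++v_-\to0$.
The Hessian bound gives
\[\lan\nabla\hat\rho_{x_m},v_\pm\ran\ge\frac{\rho_x(z_\pm)-\rho_x(y)}{s}-\frac s2-o(1).\]
Hence $\lan\nabla\hat\rho_{x_m},v_+\ran=\lan\nabla\rho_x,v\ran+O(s)+o(1)$.
For $x'$ and $v_+$, the right-hand side of the displayed inequality is $|x'-y|-o(1)$.
By the gradient bound, $\nabla\hat\rho_{x'_m}-|x'-y|\cdot v_+\to0$.
It remains to let $s\to0$.
\end{proof}

The next claim describes the position of an arbitrary point of $M$ relative to a point of $P$.

\begin{claim}\label{clm:xi}
For $y\in P$ and $p\in M$, set $r=\min\{1,|\bar y-p|\}$.
There is a uniformly bounded vector $\xi\in T_yX$, Borel in $(y,p)$ and vanishing if $r=1$, such that for $|x-y|\le\frac12$ we have
\begin{equation}\label{eq:lower}
\hat\rho_x(p)\ge\rho_x(y)+\lan\xi,\nabla\rho_x\ran+(\tfrac12-2|x-y|)\cdot r^2-o(1).
\end{equation}
If $r<1$, then in addition
\begin{equation}\label{eq:upper}
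\hat\rho_x(p)\le\rho_x(y)+\lan\xi,\nabla\rho_x\ran+\tfrac12\cdot r^2+o(1).
\end{equation}
\end{claim}

\begin{proof}
If $r=1$, then \eqref{eq:lower} follows from the triangle inequality.
Assume $r<1$.
Choose points $x_k$ such that the vectors $2\nabla\rho_{x_k}(y)$ form an orthonormal basis of $T_yX$.
Let $\Phi\colon T_yX\to T_{\bar y}M$ be the linear map that sends $\nabla\rho_{x_k}$ to $\nabla\hat\rho_{x_k}$.
By \ref{clm:grad} and compactness, $\nabla\hat\rho_x(\bar y)=\Phi\nabla\rho_x(y)+o(1)$.
Set $\xi=\Phi^*(\log_{\bar y}p)$.
Then \eqref{eq:upper} follows from the Hessian bound.

Let $v\in T_yX$ be a unit vector and $y_s=\exp_y(sv)$.
Since $a\le a^2+\frac14$, inequality \eqref{eq:upper} gives
\begin{equation}\label{eq:linear}
|\bar y_{-1/2}-p|\le\tfrac12+\lan\xi,v\ran+r^2+o(1).
\end{equation}
Since $|y_{-1/2}-y_{1/2}|=1$, we get
\[|\bar y_{1/2}-p|^2\ge|\bar y_{1/2}-p|-\tfrac14\ge\tfrac14-\lan\xi,v\ran-r^2-o(1).\]
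Thus the function $F(s)=|\bar y_s-p|^2-s^2+2s\lan\xi,v\ran-r^2$ satisfies $F(0)=0$ and $F(\frac12)\ge-2r^2-o(1)$.
For $0\le s\le\frac12$, the triple $\bar y,\bar y_s,\bar y_{1/2}$ is collinear up to $o(1)$.
So the four-point comparison implies $F(s)\ge2s\cdot F(\frac12)-o(1)$, and \eqref{eq:lower} follows.
\end{proof}

Given points $x_j\in X$, we abbreviate $\rho_j=\rho_{x_j}$, $\hat A_j=\hat A_{x_j}$, and so on.

\begin{claim}\label{clm:weights}
Let $N$ be a compact manifold, possibly with corners, $\psi\colon N\to P$ a smooth map, and $Y$ a smooth vector field in $X$ along $\psi$.
Suppose $\lambda>4\max|Y|$ and $0<\kappa<\frac14$.
Then there are finitely many points $x_j\in X$ and smooth functions $c_j\ge0$ on $N$ such that
\[\sum_jc_j=\lambda,\qquad\sum_jc_j\cdot\nabla\rho_j(\psi)=Y,\]
and $|x_j-\exp_\psi(-Y/\lambda)|<\kappa$ on the support of $c_j$.
\end{claim}

Such functions will be called \emph{$(\lambda,\kappa)$-weights} of $Y$.

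\begin{proof}
Recall that $\nabla\rho_x(y)=-\log_yx$.
Near a given point of $N$, choose the points $x_j$ so that the vectors $\log_\psi x_j$ span a small simplex with $-Y/\lambda$ in its interior.
Take the barycentric coordinates of $-Y/\lambda$, multiplied by $\lambda$.
Then apply a partition of unity.
\end{proof}

\section{Lifting the sphere}\label{sec:lift}

First we lift homotopies, using gradient flows in $M$.

\begin{lemma}\label{lem:flow}
Let $N$ be a compact Riemannian manifold, possibly with boundary, and let $\psi_\tau\colon N\to P$, $\tau\in[0,1]$, be a smooth homotopy.
Choose $\lambda>4\max|\partial_\tau\psi|$, and let $A$ be the operator $A_x$ at $\psi$ for $x=\exp_\psi(-\partial_\tau\psi/\lambda)$.
Suppose that smooth maps $u_0\colon N\to M$ converge uniformly to $\psi_0$, and $E(u_0)\le E(\psi_0)+o(1)$.
Then they extend to smooth homotopies $u_\tau$ such that $u\to\psi$ and $|\partial_\tau u|\to|\partial_\tau\psi|$ uniformly, and
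\[E(u_\tau)\le E(\psi_\tau)+\lambda e^{2\lambda}\int_0^1\!\!\int_N\lan A\,d\psi_\sigma,d\psi_\sigma\ran\,d\sigma+o(1)\]
uniformly in $\tau$.
\end{lemma}

\begin{proof}
Choose $(\lambda,\kappa)$-weights $c_j(\tau,z)$ of $\partial_\tau\psi$, and define $u_\tau$ by
\[\partial_\tau u=\sum_jc_j\cdot\nabla\hat\rho_j(u).\]

Let us show that $u\to\psi$.
Fix $z\in N$, and denote by $\ell(\tau)$ the distance from $u_\tau(z)$ to $\overline{\psi_\tau(z)}$.
Suppose $\ell(\tau)<\frac12$ and $h>0$ is small.
Take $r$ and $\xi$ as in \ref{clm:xi} for $y=\psi_\tau(z)$ and $p=u_{\tau+h}(z)$; note that $r=\ell(\tau)+O(h)$.
The function $F=\sum c_j(\tau,z)\hat\rho_j$ has Hessian at most $\lambda$.
So the first variation formula and \eqref{eq:upper} give
\begin{align*}
\tfrac12r^2&\le\tfrac12\ell(\tau)^2+h\cdot\bigl(F(p)-F(\bar y)+\tfrac\lambda2r^2\bigr)+O(h^2)\\
&\le\tfrac12\ell(\tau)^2+h\lan\xi,\partial_\tau\psi\ran+h\lambda r^2+O(h^2)+o(1).
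\end{align*}
Applying \eqref{eq:upper} to $x=\psi_{\tau+h}(z)$, we also get
\[\tfrac12\ell(\tau+h)^2\le\tfrac12r^2-h\lan\xi,\partial_\tau\psi\ran+O(h^2)+o(1).\]
Thus $\ell(\tau+h)^2\le(1+2\lambda h)\cdot\ell(\tau)^2+O(h^2)+o(1)$.
Iterate, let $m\to\infty$, and then let $h\to0$.
We get that $u\to\psi$ uniformly.
By \ref{clm:grad}, $|\partial_\tau u|\to|\partial_\tau\psi|$.

Further,
\[\frac d{d\tau}E(u_\tau)=2\lambda E(u_\tau)+\sum_j\int_N\lan dc_j,d(\hat\rho_j\circ u_\tau)\ran-\sum_j\int_Nc_j\lan\hat A_jdu_\tau,du_\tau\ran,\]
and the same identity without hats holds for $\psi_\tau$.
Integrating by parts, we see that the middle term converges to the corresponding term for $\psi_\tau$.
Since $\hat A_j\ge0$, the difference $\mathcal E=E(u_\tau)-E(\psi_\tau)$ satisfies
\[\mathcal E'\le2\lambda\mathcal E+\sum_j\int_Nc_j\lan A_jd\psi_\tau,d\psi_\tau\ran+o(1).\]
Note that $\sum c_jA_j\to\lambda A$ as $\kappa\to0$.
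It remains to integrate the inequality and let $\kappa$ tend to zero sufficiently slowly as $m\to\infty$.
\end{proof}

A smooth map from a surface to $P$ will be called \emph{real} if its partial derivatives form a real pair at each point.
By \eqref{eq:flat}, lifting a real homotopy of curves produces no extra energy.
The inclusion $S\to P$ is not real, but it can be corrugated, in the spirit of convex integration.
This is the only step that fails for complex and quaternionic projective planes.

\begin{lemma}\label{lem:real}
Given $\delta>0$, there are smooth real maps $\psi_k\colon S_\delta\to P$ such that $|d\psi_k|\le C$ and $|\psi_k(z)-z|\le C/k$, where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
Let $L$ be the projective line containing $S$, and let $p\in S_\delta$.
The involution that fixes $L$ splits the Lie algebra of the stabilizer of $p$ into eigenspaces,
\[\mathfrak{spin}(9)=\mathfrak{spin}(8)\oplus\mathfrak m.\]
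The Killing fields in $\mathfrak m$ are odd under this involution, so they are normal to $L$ along $L$.
Since $[\mathfrak m,\mathfrak m]=\mathfrak{spin}(8)$, every element of $\Spin(9)$ is a product of exponentials of elements of $\mathfrak m$.

The reflection of $S$ across the meridian through $p$ extends to a rotation of $L$, and hence to an element $g_1\in\Spin(9)$.
From above, there is a smooth path $g_\sigma$ from the identity to $g_1$ that is constant near its ends and satisfies $g_\sigma^{-1}\dot g_\sigma\in\mathfrak m$.
For any curve $c$ in $S$, the map
\[(\sigma,s)\mapsto g_\sigma(c(s))\tag{$*$}\]
is real; indeed, one of its partial derivatives is tangent to the line $g_\sigma L$, and the other is normal to it.
The paths $g_\sigma$ for different points $p$ can be chosen conjugate to each other.
Then the orbit of any point $y$ has speed at most $C\cdot|y-p|$.

Use rescaled latitude and longitude $(\tau,\theta)\in[0,1]\times\RR/\mathbb Z$ as coordinates on $S_\delta$, and divide $S_\delta$ into coordinate squares of side $1/k$.
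Let $Q$ be one of them, and let $p$ be its center.
Consider the graph $\Gamma$ formed by $\partial Q$ and the segment of the meridian through $p$.
Let $c$ be the loop based at $p$ that runs around the left half of $Q$.
Then $g_1c$ runs around the right half in the opposite direction.
So the loop $c\cdot(g_1c)^{-1}$ is freely homotopic to $\partial Q$ in $\Gamma$.

Define $\psi_k$ by $(*)$ on a smaller concentric square $Q'\subset Q$.
Since $g_\sigma$ fixes $p$, the boundary of $Q'$ is mapped to the loop $c\cdot(g_1c)^{-1}$.
On $Q\setminus Q'$ use the homotopy in $\Gamma$.
Here the map has rank at most one, so it is real.

To make $\psi_k$ smooth, take the homotopy stationary near $\partial Q$ and $\partial Q'$ and smooth over the interiors of the edges.
Then compose both $c$ and the homotopy with a symmetric self-map of $\Gamma$ that reparametrizes each edge and is constant near the vertices.
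We use the same model, in rescaled coordinates, for all squares and all $k$.
Since $c$ has length $O(1/k)$, both estimates follow.
\end{proof}

\begin{proof}[Proof of \ref{prop:lift}]
Fix $\delta$ and a large $k$, and think of $\psi_k$ as a homotopy of loops $\theta\mapsto\psi_k(\tau,\theta)$.
The first loop is a uniform limit of smoothed closed polygons in $M$, with convergence of energies.
Apply \ref{lem:flow}; by \eqref{eq:flat}, the integral term vanishes.
The metric on $S_\delta$ has the form $a^2d\tau^2+b(\tau)^2d\theta^2$.
Therefore we get smooth maps $S_\delta\to M$ that converge to $\psi_k$ and have energy at most $E(\psi_k)+o(1)$.

Now apply \ref{lem:flow} with $N=S_\delta$ and $\lambda=1$ to the geodesic homotopy in $P$ from $\psi_k$ to the inclusion.
Its spatial derivatives are bounded and its velocity is $O(1/k)$; hence $|A|=O(1/k^2)$.
We get maps $S_\delta\to M$ that converge to the inclusion and have energy at most $\area S+O(1/k^2)+o(1)$.
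A diagonal argument in $k$, and then in $\delta$, finishes the proof.
\end{proof}

\section{Second variation}\label{sec:variation}

The line $S$ moves in a two-parameter family of lines in $\CP^2$, and the variation field is holomorphic.
We will replace the lift of $S$ by a minimizer of a perturbed energy, and find an almost holomorphic copy of this field along the minimizer.
The curvature assumption then bounds the second variation from above, and the bound is smaller than the one imposed from below by the distances in $X$.

\begin{proof}[Proof of \ref{prop:nolift}]
Assume that a lift exists; its domains are $S_{\delta_m}$.

In homogeneous coordinates, $S=\{[z_0:z_1:0]\}$.
The unitary rotations of the coordinates $(z_0,z_2)$ give a smooth family of totally geodesic isometric embeddings
\[\varphi_t\colon S\to P,\qquad\varphi_t[z_0:z_1:0]=\bigl[z_0\cos|t|:z_1:z_0\tfrac{t}{|t|}\sin|t|\bigr],\]
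where $t=t_1-it_2$ is a small complex number.
Set $\varphi=\varphi_0$, $\partial_k=\partial/\partial t_k$, and $W_k=\partial_k\varphi_t|_{t=0}$.
Then $|W_k|\le1$ and $W_2=-JW_1$, where $J$ is the complex structure of $\CP^2$.
The fields $W_k$ are normal to $S$ in $\CP^2$, so they form real pairs with all vectors tangent to $S$.

Let $S^\circ$ be $S$ without the poles.
Choose an orthonormal frame $e_1$, $e_2=Je_1$ on $S^\circ$.
For complexified vector fields along any map of $S^\circ$, set
\[D=\nabla_{e_1}+i\nabla_{e_2},\qquad\bar D=\nabla_{e_1}-i\nabla_{e_2}.\]
The field $W_1$ is the restriction of a holomorphic field, so $\nabla_{e_2}W_1=J\nabla_{e_1}W_1$.
The derivatives of $W_k$ along $S$ are the same in $\CP^2$ and in $X$.
Therefore
\begin{equation}\label{eq:hol}
DW=0,\quad\text{where}\quad W=W_1+iW_2.
\end{equation}

Let us choose the parameters, in the following order.
First, fix a large constant $\lambda$ and set $\Lambda=3\lambda$.
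Next, since points have zero capacity, we can fix a smooth compactly supported function $\zeta\colon S^\circ\to[0,1]$ such that
\begin{equation}\label{eq:zeta}
\int_S\bigl(|d\zeta|^2+2(\Lambda+2)(1-\zeta)\bigr)\cdot|W|^2<\int_S|W|^2.
\end{equation}
Finally, choose $\kappa<1/\lambda$; it will tend to zero after $m\to\infty$.

Let $a_j^k$ be $(\lambda,\kappa)$-weights of $W_k$.
For $|t|\le1/\lambda$, let $b_j(z,t)$ be $(\lambda,\kappa)$-weights of the field $-2\nu-\sum(a_j^1+a_j^2)\nabla\rho_j$ along $\varphi_t$; its norm is at most $8$.
We use one list of points $x_j$ for all weights.
The functions $c_j=a_j^1+a_j^2+b_j$ satisfy
\begin{equation}\label{eq:c}
\sum_jc_j=\Lambda,\qquad\sum_jc_j\nabla\rho_j(\varphi_t)=-2\nu,\qquad|x_j-\varphi_t|\le9/\lambda\ \text{ if }c_j\ne0.
\end{equation}
For a map $u\colon S_{\delta_m}\to M$, set
\begin{align*}
\mathcal F_t(u)&=E(u)+\int_{S_{\delta_m}}\sum_jc_j(z,t)\cdot\hat\rho_j(u(z)),\\
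q(t)&=\area S+\int_S\sum_jc_j(z,t)\cdot\rho_j(\varphi_t(z)).
\end{align*}

\parit{Step 1.}
Let $r(z)$ and $\xi(z)$ be given by \ref{clm:xi} for $y=\varphi_t(z)$ and $p=u(z)$; extend them by zero to $S$.
In this step, we show that
\begin{equation}\label{eq:calibration}
\mathcal F_t(u)\ge q(t)+\int r^2-o(1)
\end{equation}
uniformly in $t$ and in $u\in W^{1,2}$.

Let $\gamma\colon[0,\frac12]\to S_{\delta_m}$ be a unit-speed geodesic, and set $y=\varphi_t\circ\gamma$.
Extend $y$ symmetrically to a geodesic of length $\pi/2$ in $P$.
The cone over it is a flat quadrant, isometrically embedded in $X$; we identify it with a quadrant in $\RR^2$.
It contains the $\frac12$-discs centered on $y$.

By the Kirszbraun theorem of Urs Lang and Viktor Schroeder \cite{LS}, any short map from a subset of $M$ to $\RR^2$ has a short extension to $M$.
Apply it to the map $\bar x\mapsto(1-o(1))\cdot x$ on a slowly refining net in the quadrant, and project to the disc of radius $2$.
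We get a short map $\Pi$ from $M$ to this disc such that $\Pi(\bar x)=x+o(1)$ for the points $x$ of the quadrant lying in the disc.
For a unit vector $v\in\RR^2$, we have
\[\lan\Pi(p)-y,v\ran+\tfrac12\le|\Pi(p)-(y-\tfrac12v)|.\]
Applying \eqref{eq:linear} to $\pm v$, we obtain
\[|\lan\Pi(p)-y,v\ran-\lan\xi,v\ran|\le3r^2+o(1);\]
for $r=1$ this is evident.

Fix a smooth function $\chi\ge0$ with compact support in $(0,\frac12)$ and integral~$1$.
Since $|y'|=1$ and $y''=-\nu$, for almost all $\gamma$ we have
\begin{align*}
\int\chi\,|(u\circ\gamma)'|^2&\ge1+2\int\chi\,\lan y',(\Pi\circ u\circ\gamma-y)'\ran\\
&\ge1+2\int\bigl(\chi\lan\nu,\xi\ran-\chi'\lan y',\xi\ran\bigr)-C\int r^2-o(1),
\end{align*}
where $C$ is an absolute constant.
Integrate over $\gamma$ with respect to the Liouville measure of total mass $\area S$.
The arcs that leave $S_{\delta_m}$ have measure $o(1)$, and the right-hand side is bounded.
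The term with $\chi'$ integrates to zero over all arcs.
Hence
\[E(u)\ge\area S+2\int\lan\nu,\xi\ran-C\int r^2-o(1).\]
By \eqref{eq:lower} and \eqref{eq:c},
\[\sum_jc_j\hat\rho_j(u)\ge\sum_jc_j\rho_j(\varphi_t)-2\lan\nu,\xi\ran+(\tfrac\Lambda2-54)\cdot r^2-o(1).\]
Since $\lambda$ is large, \eqref{eq:calibration} follows.

\parit{Step 2.}
Choose $\eta_m>0$ tending to zero sufficiently slowly, and let $(u,t)=(u_m,t_m)$ minimize
\[\mathcal F_t(u)-q(t)+\eta_m|t|^2\]
over $u\in W^{1,2}(S_{\delta_m},M)$ and $|t|\le1/\lambda$, with no boundary condition.

A minimizer with bounded image exists by the direct method.
Indeed, by Sharafutdinov's theorem \cite{sharafutdinov}, $M$ admits a short retraction onto a compact set containing all the balls $B(\bar x_j,20)$.
This retraction increases neither $E$ nor any $\hat\rho_j$.
The minimizer is a weak solution of
\begin{equation}\label{eq:EL}
\tr\nabla du=\sum_jc_j\nabla\hat\rho_j(u).
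\end{equation}
The domain is two-dimensional and the right-hand side is bounded, so $u\in W^{2,p}_{\mathrm{loc}}$ for all $p<2$ \cite{ST}.
By bootstrapping, $u$ is smooth in the interior.
Note that, by \eqref{eq:c}, the map $\varphi$ satisfies \eqref{eq:EL} without hats.

The value of $\mathcal F_0$ on the lift is at most $q(0)+o(1)$.
Together with \eqref{eq:calibration}, this gives $t_m\to0$ and $\int r^2\to0$.
Thus $u\to\varphi$ in measure, and $E(u)\to\area S$.

Write $d\varphi(e_k)=\sum_jh_j^k\nabla\rho_j$ using \ref{clm:weights}, adding more points $x_j$ if needed.
Let $\omega\colon S^\circ\to[0,1]$ be smooth and compactly supported.
Expand the square below and integrate the mixed term by parts.
By \ref{clm:grad} and bounded convergence,
\[\sum_k\int\omega\,\Bigl|du(e_k)-\sum_jh_j^k\nabla\hat\rho_j\Bigr|^2=\int\omega\,(|du|^2-2)+o(1)\le2\int_S(1-\omega)+o(1).\]
Letting $\omega$ increase to $1$, we get that
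\begin{equation}\label{eq:strong}
du(e_k)-\sum_jh_j^k\nabla\hat\rho_j\to0\quad\text{in }L^2_{\mathrm{loc}}(S^\circ).
\end{equation}
In particular, the scalar products of the fields $du(e_k)$ and $\nabla\hat\rho_j$ converge in $L^1_{\mathrm{loc}}$ to those of $d\varphi(e_k)$ and $\nabla\rho_j$, wherever the points $x_j$ involved are $\frac12$-close to $\varphi$.

By \eqref{eq:EL},
\[\lan\hat A_jdu,du\ran=|du|^2+\sum_lc_l\lan\nabla\hat\rho_j,\nabla\hat\rho_l\ran-\Delta(\hat\rho_j\circ u).\]
Multiply by $\zeta^2a_j^k$ and integrate the last term by parts twice.
We get
\begin{equation}\label{eq:A}
\int\zeta^2a_j^k\lan\hat A_jdu,du\ran\to\int\zeta^2a_j^k\lan A_jd\varphi,d\varphi\ran.
\end{equation}

\parit{Step 3.}
For a compactly supported field $V$ along $u$, denote by $I(V)$ the second derivative of $s\mapsto\mathcal F_t(\exp_u sV)$ at $s=0$; note that $I(V)\ge0$.
For a complex field $V=V_1+iV_2$, set $I(V)=I(V_1)+I(V_2)$.
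We claim that
\begin{equation}\label{eq:MM}
I(V)\le\int\Bigl(|DV|^2+\Lambda|V|^2-\sum_jc_j\lan\hat A_jV,V\ran\Bigr).
\end{equation}
This is the only place where the complex sectional curvature is used.

The last two terms are the second variation of the potential, and the first one comes from the formula of Micallef and Moore \cite{MM}.
Namely, set $v_k=du(e_k)$.
Applying Stokes' formula to the form $\lan V_1,\nabla V_2\ran$, we get
\[\int|\nabla V|^2=\int\bigl(|DV|^2-2\lan\mathcal R(v_1\wedge v_2),V_1\wedge V_2\ran\bigr).\]
By the Bianchi identity, for $\sigma=(v_1-iv_2)\wedge V$ we have
\[\sum_{k,l}\lan\mathcal R(v_k\wedge V_l),v_k\wedge V_l\ran+2\lan\mathcal R(v_1\wedge v_2),V_1\wedge V_2\ran=\lan\mathcal R\sigma,\sigma\ran\ge0.\]
So the second variation of the energy equals $\int(|DV|^2-\lan\mathcal R\sigma,\sigma\ran)$, and \eqref{eq:MM} follows.

Applying \eqref{eq:MM} to the conjugate field, we get that
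\begin{equation}\label{eq:stable}
\int\sum_jc_j\lan\hat A_jZ,Z\ran\le\int\bigl(|\bar DZ|^2+\Lambda|Z|^2\bigr)
\end{equation}
for any compactly supported complex field $Z$ of class $W^{1,2}$.

\parit{Step 4.}
In this step, we construct an almost holomorphic field along $u$.
Denote by $\|\cdot\|$ the $L^2$-norm, and by $\eps$ any nonnegative quantity such that
\[\lim_{\kappa\to0}\limsup_{m\to\infty}\eps=0.\]
The constants $C$ below may depend on $\lambda$ and $\zeta$, but not on $\kappa$ or $m$.

Set $a_j=a_j^1+ia_j^2$ and $\hat W=\sum a_j\nabla\hat\rho_j(u)$.
Then $D\hat W=\hat G-\hat H$, where
\[\hat G=\sum_j(Da_j)\nabla\hat\rho_j+(1+i)\lambda\,Du,\qquad\hat H=\sum_ja_j\hat A_jDu,\]
and $Du=v_1+iv_2$.
The same formulas without hats define $G$ and $H$ along $\varphi$, and $G=H$ by \eqref{eq:hol}.
By \eqref{eq:flat}, we have $|A_jd\varphi|\le C\kappa$ on the support of $a_j$.
Hence \eqref{eq:strong} and \eqref{eq:A} give
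\begin{equation}\label{eq:small}
\|\zeta\hat G\|\le\eps,\qquad\int\zeta^2\sum_j(a_j^1+a_j^2)\lan\hat A_jdu,du\ran\le\eps.
\end{equation}

The field $\hat H$ need not be small in $L^2$.
Instead, we will find a smooth compactly supported field $U$ such that
\begin{equation}\label{eq:U}
\|U\|+\|DU-\zeta\hat H\|\le\eps.
\end{equation}
Fix an open set $O\Subset S^\circ$ and a cutoff function $\omega$ supported in $O$ that equals $1$ on the support of $\zeta$.
In $L^2(O)\oplus L^2(O)$, consider the subspace of pairs $(U,DU)$ with $U$ smooth and compactly supported in $O$.
Let $(Z_0,Z)$ be the component of $(0,\zeta\hat H)$ orthogonal to this subspace, and let $\mu$ be its norm.
We need to show that $\mu\le\eps$.

Orthogonality means that $D^*Z=-Z_0$ in $O$.
The operator $D^*$ is elliptic, so $Z\in W^{1,2}_{\mathrm{loc}}$.
It differs from $-\bar D$ by multiplication by a function that depends only on the frame $e_1,e_2$.
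Therefore $\|\bar D(\omega Z)\|\le C\mu$.
Recall that $\hat A_j\ge0$ and $|a_j|\le a_j^1+a_j^2\le c_j$.
By the Cauchy--Schwarz inequality, \eqref{eq:small}, and \eqref{eq:stable},
\[\mu^2=\int\lan\zeta\hat H,Z\ran\le\eps\cdot\Bigl(\int\sum_jc_j\lan\hat A_j\omega Z,\omega Z\ran\Bigr)^{1/2}\le\eps\cdot\mu.\]
This proves \eqref{eq:U}.

Set $V=\zeta\hat W+U$.
Then $DV=(D\zeta)\hat W+\zeta\hat G+(DU-\zeta\hat H)$.
By \eqref{eq:MM} and \ref{clm:grad},
\begin{equation}\label{eq:above}
I(V)\le\int\bigl(|d\zeta|^2+\Lambda\bigr)\cdot|W|^2+\eps.
\end{equation}

\parit{Final step.}
Now we estimate $I(V)$ from below, using the minimality in $t$.
Set
\[B_k=\sum_j\partial_kc_j(z,0)\nabla\rho_j(\varphi),\qquad\hat B_k=\sum_j\partial_kc_j(z,t_m)\nabla\hat\rho_j(u).\]
Differentiating the second identity in \eqref{eq:c}, we get
\[B_k=-(\Lambda+2)W_k+\sum_jc_jA_jW_k.\]
Since $\lambda$ is large and $A_j=O(1/\lambda^2)$ where $c_j\ne0$, we have $0\le\sum c_jA_j\le\id$.
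Therefore
\begin{equation}\label{eq:B}
|B_k|\le(\Lambda+2)|W_k|,\qquad\lan B_k,W_k\ran\le-(\Lambda+1)|W_k|^2.
\end{equation}
Since $\partial_k\varphi_t\perp\nu$, the same identity gives $\partial_kq=\int\sum\partial_kc_j\cdot\rho_j(\varphi_t)$.
Hence
\[\partial_k^2q(0)=\int\sum_j\partial_k^2c_j\cdot\rho_j(\varphi)+\int\lan B_k,W_k\ran.\]

Write $V=V_1+iV_2$.
Vary $u$ in the direction of $V_k$, and simultaneously vary the $k$-th coordinate of $t$ with unit speed.
By minimality,
\[I(V_k)+2\int\lan\hat B_k,V_k\ran+\int\sum_j\partial_k^2c_j\cdot\hat\rho_j(u)-\partial_k^2q(t_m)+2\eta_m\ge0.\]
By \ref{clm:grad}, $\|\hat B_k\|\to\|B_k\|$, and the latter is bounded independently of $\kappa$.
So \eqref{eq:U} implies that
\[I(V_k)\ge\int(1-2\zeta)\lan B_k,W_k\ran-\eps.\]
Add these inequalities for $k=1,2$ and apply \eqref{eq:B}:
\[I(V)\ge\int\bigl(\Lambda+1-2(\Lambda+2)(1-\zeta)\bigr)\cdot|W|^2-\eps.\]
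For small $\kappa$ and large $m$, this contradicts \eqref{eq:above} and \eqref{eq:zeta}.
\end{proof}

\section{Final remarks}

Call a metric space \emph{approximable} if the matrices of all its finite arrays lie in the cones $\mathcal K_n$ of Section~\ref{sec:cone}.
The inequality of the theorem holds in all such spaces.
This class is closed under subsets, rescalings, products, and limits.

It is also closed under quotients by compact isometry groups; the argument is the one used in \cite{zolotov}.
Let $G$ be the group of permutations of $k$ elements.
Then $M^k/G$ is the limit of the manifolds $(M^k\times\eps\cdot\mathrm U(k))/G$, which satisfy the same curvature condition as $M$.
It follows that the quadratic Wasserstein space over an approximable space is approximable.
A quotient by a compact group embeds in it via the invariant measures on the orbits.

Thus the positively curved sphere in the theorem cannot be obtained from manifolds with nonnegative curvature operator by any sequence of these operations.
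On the other hand, the cones over real, complex, and quaternionic projective spaces are quotients of Euclidean spaces, so they are approximable.

There is also a version for the curvature bound $1$: \emph{some finite subset of the Cayley plane cannot be approximated in closed manifolds with curvature operator at least~$1$.}
Indeed, by a theorem of Alix Deruelle \cite{deruelle}, the cone over a simply connected closed manifold with $\mathcal R\ge1$ is the asymptotic cone of a complete manifold with $\mathcal R\ge0$.
Passing to finite quotients, we see that the cone over any closed manifold of dimension at least $2$ with $\mathcal R\ge1$ is approximable.
But $X$ is not.

In \cite{LP5} it is suggested that graph comparison might describe nonnegative curvature operator.
No such converse of our theorem is possible; this is an instance of Lott's remark.
Let a circle act on the round sphere $\mathbb S^4$ by the suspension of the Hopf action.
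The manifolds $(\mathbb S^4\times\eps\cdot\mathbb S^1)/\mathbb Z_k$ have nonnegative curvature operator, and they converge as $k\to\infty$ to a Cheeger deformation of $\mathbb S^4$.
At a fixed point, the curvature operator of the limit is $\id+\eps^{-2}\cdot(\mathcal R_{\CP^2}-\id)$.
For $\eps<1$, even its isotropic curvature takes negative values.

It would be interesting to write down an inequality as in the theorem, and to find the least possible $n$; by \cite{LP5}, it is at least $6$.
We also do not know whether the theorem holds with strongly nonnegative curvature \cite{BM} in place of nonnegative curvature operator.

\end{document}
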